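\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def \co {\mathcal{O}}
\def \P {\mathbb{P}}
\def \A {\mathbb{A}}
\def \kb {\bar{k}}

\begin{document}
\title{Families of Unit Equations via Monomial Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Levin's theorem on the equation $f(t)u+g(t)v=h(t)$, where $u$ and $v$ are $S$-units and $\deg f+\deg g=\deg h$. In place of the theory of integral points on surfaces we use a single inequality, which follows from the subspace theorem by counting the monomials in a box. The same inequality shows that the $S$-integral solutions are degenerate for all nonconstant, pairwise coprime $f$, $g$, and $h$.
\end{abstract}

\section{Introduction}
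Let $k$ be a number field and $S$ a finite set of places of $k$ that includes the archimedean ones. Write $\co_{k,S}$ for the $S$-integers and $\co_{k,S}^*$ for the $S$-units. By a classical theorem of Siegel and Mahler, an equation $au+bv=c$ with $a,b,c\in k^*$ has finitely many solutions in $S$-units. Letting the coefficients vary with a parameter leads to the equation
\begin{equation}
\label{unit}
f(t)u+g(t)v=h(t) \quad \text{ in } t\in k, \enspace u,v\in \co_{k,S}^*.
\end{equation}
Throughout, $f,g,h\in k[T]$ are nonconstant, of degrees $m$, $n$, and $d$, respectively. A solution is \emph{trivial} if $f(t)g(t)h(t)=0$. Our main purpose is to give a simpler proof of the following result \cite[Theorem 3]{Le1}.

\begin{theorem}[Levin]
\label{gen}
Suppose that $d=m+n>2$. Then for general $f$, $g$, and $h$, equation \eqref{unit} has only finitely many nontrivial solutions.
\end{theorem}

Precisely, the conclusion holds whenever the coefficient vector of $(f,g,h)$ avoids a certain proper Zariski-closed subset of $\A^{2d+3}$, which depends only on $m$ and $n$. We also recover the description of the solutions for triples that are not general \cite[Corollary 11]{Le1}.

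\begin{theorem}[Levin]
\label{fam}
Suppose that $f$ and $g$ are coprime, $d=m+n$, and $m\geq n$. There is a finite list of families
\begin{equation*}
t=z(s),\quad u=\alpha s^p,\quad v=\beta s^q \qquad (z\in \kb[s],\enspace \alpha,\beta\in \kb^*,\enspace p,q\in\mathbb{Z}),
\end{equation*}
independent of $k$ and $S$ and satisfying $f(t)u+g(t)v=h(t)$ identically, such that all but finitely many solutions of \eqref{unit} are obtained by taking $s\in k$ in those families that are defined over $k$. In each family $(\deg z-1)n\leq m-1$, and if $\deg z>1$ then $p$ and $q$ are positive.
\end{theorem}

Levin deduces these results from a theorem of \cite{Le2} on integral points on $\P^1\times\P^1$ minus four curves. That theorem rests on the method of Corvaja and Zannier \cite{CZ1}, which combines the subspace theorem with Riemann--Roch estimates, bases adapted to two filtrations, and a choice of weights for the curves at infinity. The method has since been developed into the general inequality of Ru and Vojta \cite{RV}. In the same circle of ideas, Corvaja and Zannier \cite{CZ3,CZ4} treated the case $m=n=d$, Huang, Levin, and Xiao \cite{HLX} treated the range $\max(m,n,d)+1<\frac95\min(m,n,d)$, and Wang and Xiao \cite{WX} extended both results to equations with more terms.

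We use none of this geometry. Our Diophantine tools are the subspace theorem and Siegel's theorem on curves, both of which also underlie Levin's proof. From the first we derive an inequality (Theorem \ref{key}) for the monomials of an arbitrary irreducible relation between an $S$-integer and two $S$-units. Applied to \eqref{unit}, it says that an auxiliary $S$-integer $y$ has small height. Applied to the relation between $y$, $u$, and $v$, it then says that $u$ and $v$ have small height too. This confines the solutions to finitely many curves, which we handle by comparing degrees. Like the earlier proofs, ours is ineffective.

With a little more work one can drop the condition on the degrees. We have not found the following statement in the literature.

\begin{theorem}
\label{all}
Let $f$, $g$, and $h$ be nonconstant and pairwise coprime. Then the solutions of \eqref{unit} with $t\in\co_{k,S}$ lie on finitely many curves.
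\end{theorem}

Theorem \ref{gen} is proved in Sections \ref{elem} and \ref{points}. The last section contains the additional arguments for Theorems \ref{fam} and \ref{all}.

\medskip
\noindent{\bf Acknowledgments.} The variable $y$, the reduction to $S$-integral $t$, and the use of Siegel's theorem are taken from \cite{Le1}. The idea of choosing, at each place, a basis of small monomials modulo an ideal is that of the Hilbert weights of Evertse and Ferretti \cite{EF}, and it also appears in Levin's work on greatest common divisors \cite{Le3}. The closest statement to Theorem \ref{key} that we know is the lower bound of Corvaja and Zannier \cite[Main Theorem and Proposition 1]{CZ2} for the height of a rational function of two $S$-units in terms of its monomials.

\section{Elementary Reductions}
\label{elem}
Until the proof of Theorem \ref{all}, we assume that $f$ and $g$ are coprime and that $d=m+n$. Let $X\subset\A^3$ be the surface defined by the irreducible polynomial
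\begin{equation*}
P=f(T)U+g(T)V-h(T).
\end{equation*}
Choose $f_1,g_1\in k[T]$ with $ff_1+gg_1=1$. Let $a$ be the remainder of $hf_1$ modulo $g$ and put $b=(h-fa)/g$. Then
\begin{equation*}
fa+gb=h,\qquad \deg a\leq n,\qquad \deg b\leq m.
\end{equation*}
The equation of $X$ now reads $f(t)(u-a(t))+g(t)(v-b(t))=0$. Hence the function $y=g_1(t)(u-a(t))-f_1(t)(v-b(t))$ on $X$ satisfies
\begin{equation}
\label{yeq}
u=a(t)+g(t)y,\qquad v=b(t)-f(t)y,
\end{equation}
and $(t,y)$ identifies $X$ with $\A^2$.

In showing that the solutions lie on finitely many curves, we are free to translate $T$ by an integer and to enlarge $S$. So we assume that $f(0)g(0)h(0)\neq 0$, that all the polynomials above have coefficients in $\co_{k,S}$, and that the leading coefficient of $h$ is an $S$-unit.

Normalize the absolute values $|\cdot|_w$ of $k$ so that the product formula holds and $H(\xi)=\prod_w\max(1,|\xi|_w)$ is the absolute height. For a point $x=(t,u,v)$ and a nonzero polynomial $Q$ in three variables, put
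\begin{equation*}
H(x)=H(t)H(u)H(v),\qquad \Pi_Q(x)=\prod_{w\in S}\max_M|M(x)|_w,
\end{equation*}
where $M$ runs over the monomials occurring in $Q$, taken with coefficient $1$. Constants implied by $\ll$ never depend on the solution.

\begin{lemma}
\label{local}
Every solution $x=(t,u,v)$ of \eqref{unit} has $t,y\in\co_{k,S}$ and satisfies
\begin{equation*}
H(t)\ll H(u)H(v),\qquad H(t)^dH(y)\ll \Pi_P(x).
\end{equation*}
\end{lemma}
\begin{proof}
The polynomial $h(T)-uf(T)-vg(T)$ has $S$-integral coefficients and the same leading coefficient as $h$. So its root $t$ is an $S$-integer, and $|t|_w\ll\max(1,|u|_w,|v|_w)$ for $w\in S$. This gives the first inequality, and $y\in\co_{k,S}$ by its definition.

Let $w\in S$ and $\tau=\max(1,|t|_w)$. The function $\max(|f(t)|_w/\tau^m,|g(t)|_w/\tau^n)$ extends to a positive continuous function on the compact space $\P^1(k_w)$, so it is $\gg1$. Solving the appropriate equation in \eqref{yeq} for $y$, we get
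\begin{equation*}
\max(1,|y|_w)\ll\max\left(1,\frac{|u|_w}{\tau^n},\frac{|v|_w}{\tau^m}\right)
=\tau^{-d}\max(\tau^d,\tau^m|u|_w,\tau^n|v|_w).
\end{equation*}
The monomials $1$, $T^d$, $U$, $T^mU$, $V$, $T^nV$ all occur in $P$, so the product over $w\in S$ gives the second inequality.
\end{proof}

\section{Integral Points on Surfaces in Three-Space}
\label{points}
We need the subspace theorem only in the following weak form (see \cite[Section 7.2]{BG}, with $\varepsilon=1$).

\begin{theorem}[Schmidt, Schlickewei]
\label{sub}
For each $w\in S$, let $L_{w,1},\ldots,L_{w,D}$ be independent linear forms over $k$ in $D$ variables. Then all $\xi\in\co_{k,S}^D$ outside a finite union of linear hyperplanes of $k^D$ satisfy
\begin{equation*}
\prod_{w\in S}\prod_{i=1}^D|L_{w,i}(\xi)|_w\geq\prod_{w\in S}\max(1,|\xi_1|_w,\ldots,|\xi_D|_w)^{-1}.
\end{equation*}
\end{theorem}

From it we obtain our basic inequality.

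\begin{theorem}
\label{key}
Let $Q\in k[T,U,V]$ be irreducible, of degree $\delta$ in $T$, and let $\varepsilon>0$. There is a polynomial $G$, not divisible by $Q$, such that
\begin{equation*}
\Pi_Q(x)\leq H(t)^{\delta}H(x)^{\varepsilon}
\end{equation*}
for all $x=(t,u,v)\in\co_{k,S}\times\co_{k,S}^*\times\co_{k,S}^*$ with $Q(x)=0$ and $tG(x)\neq0$.
\end{theorem}
\begin{proof}
Let $\delta_1$ and $\delta_2$ be the degrees of $Q$ in $U$ and $V$. For a large integer $N$, consider the two sets of monomials
\begin{align*}
A&=\{T^iU^jV^l\mid i<N,\ j<N^2,\ l<N^2\},\\
B&=\{T^iU^jV^l\mid i<N+\delta,\ j<N^2+\delta_1,\ l<N^2+\delta_2\},
\end{align*}
where $i,j,l\geq0$, and let $\langle A\rangle$ and $\langle B\rangle$ be their spans over $k$. The multiples of $Q$ in $\langle B\rangle$ are exactly the elements of $Q\langle A\rangle$. The quotient $W=\langle B\rangle/Q\langle A\rangle$ has dimension $D=\#B-\#A$.

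Let $x$ be a zero of $Q$ as in the statement, with $t\neq0$, and let $w\in S$. Order all monomials $M$ by the size of $|M(x)|_w$, breaking ties lexicographically. This total order respects multiplication. So if $M_w$ is the largest monomial of $Q$, then the largest monomial of any nonzero element of $Q\langle A\rangle$ lies in $M_wA$. Therefore the $D$ monomials in
\begin{equation*}
B_w=B\setminus M_wA
\end{equation*}
are independent in $W$, and form a basis.

There are finitely many possible tuples $(M_w)_{w\in S}$, and we treat each one separately. Fix one of the bases $B_w$, and let $\xi\in\co_{k,S}^D$ be the vector of its values at $x$. Since $Q(x)=0$, the values at $x$ of each basis $B_w$ are $L_{w,1}(\xi),\ldots,L_{w,D}(\xi)$, for independent linear forms $L_{w,i}$ that depend only on the tuple.

The product of the monomials in $B$, divided by the product of those in $A$, is a monomial in which $T$ has exponent
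\begin{equation*}
E=(N^2+\delta_1)(N^2+\delta_2)\binom{N+\delta}{2}-N^4\binom N2=\delta N^5+O(N^4).
\end{equation*}
Since $\#A=N^5$ and $\prod_{w\in S}|u|_w=\prod_{w\in S}|v|_w=1$, it follows that
\begin{equation*}
\prod_{w\in S}\prod_{i=1}^D|L_{w,i}(\xi)|_w=\prod_{w\in S}\frac{|t|_w^E}{|M_w(x)|_w^{N^5}}\leq\frac{H(t)^E}{\Pi_Q(x)^{N^5}}.
\end{equation*}
All exponents occurring in $B$ are at most $2N^2$. So by Theorem \ref{sub} the left side is at least $H(x)^{-2N^2}$, unless $\xi$ lies on one of finitely many hyperplanes. Off these hyperplanes,
\begin{equation*}
\Pi_Q(x)\leq H(t)^{\delta+O(1/N)}H(x)^{2/N^3}\leq H(t)^\delta H(x)^\varepsilon,
\end{equation*}
provided $N$ is large in terms of $Q$ and $\varepsilon$. Each hyperplane corresponds to a nonzero element of $W$, which is represented by a polynomial not divisible by $Q$. We take for $G$ the product of these polynomials over all hyperplanes and all tuples.
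\end{proof}

We now apply this inequality twice.

\begin{theorem}
\label{deg}
If $f$ and $g$ are coprime and $d=m+n$, then the solutions of \eqref{unit} lie on finitely many curves in $X$.
\end{theorem}
\begin{proof}
The functions $y$ and $u$ on $X$ are algebraically independent by \eqref{yeq}. So the polynomial relations between $y$, $u$, and $v$ are the multiples of one irreducible polynomial $R\in k[Y,U,V]$. Let $\delta$ be its degree in $Y$.

We claim that $R$ contains two monomials $Y^iU^j$ and $Y^{i'}U^{j'}$ with $j\neq j'$. Regard $y$ as an indeterminate, let $\theta\in\overline{k(y)}$ be a root of $b(T)-f(T)y$, and put $\eta=a(\theta)+g(\theta)y$. Then $R(y,\eta,0)=0$. If $\eta$ were $0$, we would have $h(\theta)=0$, hence $\theta\in\kb$, and the transcendence of $y$ would force $f(\theta)=g(\theta)=0$. So $\eta\neq0$. The polynomial $R(y,U,0)$ is nonzero, because $R$ is irreducible and $v$ does not vanish identically on $X$. Having a nonzero root, it involves at least two powers of $U$, which proves the claim. The same holds with $V$ in place of $U$.

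Let $\varepsilon=1/(16\delta+16)$. By Lemma \ref{local} and Theorem \ref{key} for $P$, the solutions $x$ outside finitely many curves satisfy
\begin{equation*}
H(y)\ll H(x)^\varepsilon.
\end{equation*}
In particular $x'=(y,u,v)$ has $H(x')\ll H(x)^2$. Now apply Theorem \ref{key} to $R$ and $x'$. The function $yG(y,u,v)$ does not vanish identically on $X$, so outside finitely many more curves we have $y\neq0$ and
\begin{equation*}
\Pi_R(x')\leq H(y)^\delta H(x')^\varepsilon\ll H(x)^{(\delta+2)\varepsilon}.
\end{equation*}
The numbers $y^iu^j$ and $y^{i'}u^{j'}$ are nonzero $S$-integers, so their quotient has height at most $\Pi_R(x')$. Thus
\begin{equation*}
H(u)\leq H(u^{j-j'})\leq H(y)^\delta\,\Pi_R(x')\ll H(x)^{(2\delta+2)\varepsilon}=H(x)^{1/8},
\end{equation*}
and likewise $H(v)\ll H(x)^{1/8}$. By Lemma \ref{local}, $H(x)\ll H(u)^2H(v)^2\ll H(x)^{1/2}$. The remaining solutions therefore have bounded height and are finite in number.
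\end{proof}

It remains to examine the curves. Let $C$ be a geometrically irreducible closed curve in $X\cap\{uv\neq0\}$ containing infinitely many solutions. Siegel's theorem states that an affine curve with infinitely many $S$-integral points has genus $0$ and at most two places at infinity. The units $u$ and $v$ are not both constant on $C$, since they determine $t$ up to $d$ choices. So the normalization of $C$ over $\kb$ is $\P^1\setminus\{0,\infty\}$, and $C$ has a birational parametrization $t=z(s)$, $u=\alpha s^p$, $v=\beta s^q$, where $z\in\kb[s,1/s]$, $\alpha,\beta\in\kb^*$, $(p,q)\neq(0,0)$, and
\begin{equation}
\label{id}
\alpha f(z)s^p+\beta g(z)s^q=h(z).
\end{equation}
If $z$ is constant, then \eqref{id} forces $f(z)g(z)h(z)=0$, and the solutions on $C$ are trivial.

\begin{definition}
A curve in $X\cap\{uv\neq0\}$ is \emph{special} if it has a birational parametrization as above with $z$ nonconstant.
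\end{definition}

By Theorem \ref{deg}, all but finitely many nontrivial solutions lie on special curves. On a special curve,
\begin{equation}
\label{prim}
z\notin\kb[s^\mu]\quad\text{ for every }\mu>1.
\end{equation}
Otherwise the three nonzero terms of \eqref{id} would involve only exponents congruent to $p$, $q$, and $0$ modulo $\mu$, respectively. These three classes would have to coincide, and the parametrization would factor through $s^\mu$.

\begin{lemma}
\label{curve}
On a special curve, $z$ is a polynomial after replacing $s$ by $1/s$ if necessary. If its degree $e$ exceeds $1$, then $p=ne+\lambda$ and $q=me+\lambda$ for some integer $\lambda\geq1$.
\end{lemma}
\begin{proof}
Being a polynomial in $t$, $u$, and $v$, the function $y$ is a Laurent polynomial in $s$. Suppose that $z$ has poles at both $0$ and $\infty$. Since $d>m,n$, at each of these points $u$ or $v$ has a pole by \eqref{id}, so we may assume that $p>0>q$. Then $y=(u-a(z))/g(z)$ is finite at $0$ and $y=(b(z)-v)/f(z)$ is finite at $\infty$. So $y$ is constant and $u$ is a polynomial in $z$. This is impossible, as $u$ has a pole at exactly one of the two points. The first assertion follows.

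Let $e>1$. By \eqref{prim}, the two highest exponents occurring in $z$ differ by some $\kappa<e$. The two highest exponents in $g(z)$ then also differ by $\kappa$, and so do those in the expansion of $u/g(z)$ at $s=\infty$. On the other hand,
\begin{equation*}
\frac{u}{g(z)}+\frac{v}{f(z)}=\frac{h(z)}{f(z)g(z)}=c+O(s^{-e})
\end{equation*}
at $\infty$, with $c\neq0$. If $q\leq0$, this gives $u/g(z)=c+O(s^{-e})$, contradicting $\kappa<e$. So $q>0$, and by symmetry $p>0$. Hence $y$ is a polynomial in $s$.

By \eqref{prim} again, there is an $s_1\neq0$ with $z(s_1)=z(0)$. Since $u(s_1)\neq0=u(0)$, the function $u$ is not a rational function of $z$. So $y$ has degree $\lambda\geq1$, and comparing degrees in \eqref{yeq} gives $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
We exclude the triples for which a leading coefficient, the resultant of $f$ and $g$, or the discriminant of $h$ vanishes. It suffices to show that a general remaining triple has no special curve.

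Consider a special curve. As $h$ has simple roots, $h(z)$ vanishes at $s=0$ to order at most $e$. If $e>1$, then $s^{e+1}$ divides $h(z)$ by Lemma \ref{curve} and \eqref{id}. Hence $e=1$. Rescaling $s$, we have $z=r+s$ and
\begin{equation}
\label{lin}
h(T)=\alpha f(T)(T-r)^p+\beta g(T)(T-r)^q.
\end{equation}
In powers of $T-r$, the three terms have exponents in $[0,d]$, $[p,p+m]$, and $[q,q+n]$. None of these intervals can be disjoint from both of the others, so their union is an interval of length at most $2d$. Thus $|p|,|q|\leq2d$.

For each of these finitely many pairs $(p,q)$, equation \eqref{lin} determines $h$ from $(f,g,\alpha,\beta,r)$. So the triples satisfying it for some $\alpha$, $\beta$, $r$ form a constructible subset of $\A^{2d+3}$ of dimension at most $d+5$. Since $d>2$, we have $d+5<2d+3$, and we exclude the closures of these sets.
\end{proof}

\section{Special Curves and Other Degrees}
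We first complete the list of special curves for an arbitrary triple with $f$ and $g$ coprime and $d=m+n$.

\begin{proof}[Proof of Theorem \ref{fam}]
We show that every special curve has a parametrization with $z$ a polynomial and $z'(0)=1$, and that there are finitely many of these. Put $r=z(0)$.

Suppose that $e=1$. Then we have \eqref{lin} with $|p|,|q|\leq2d$, and $\max(p,q)>0$ because $d>m,n$. If $pq\neq0$, then $r$ is a root of $h$ (when $p,q>0$), of $f$ (when $p<0$), or of $g$ (when $q<0$). Moreover $r$, $p$, and $q$ determine $\alpha$ and $\beta$, since $f/g$ has both a finite zero and a finite pole and so is not a constant times a power of $T-r$. If $p=0$, evaluating \eqref{lin} at a root of $g$ determines $\alpha$, hence $\beta(T-r)^q$, hence $\beta$ and $r$. The case $q=0$ is symmetric.

Suppose that $e>1$, so that $p,q>0$. Evaluating \eqref{id} at $0$ gives $h(r)=0$. Evaluating it at the point $s_1$ from the proof of Lemma \ref{curve} then gives $f(r)\neq0$, as $f$ and $g$ are coprime. If $m=n$, then $p=q$, and \eqref{id} would make $u$ a rational function of $z$. So $m>n$ and $q\geq p+e$, and at $s=0$ we have
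\begin{equation*}
h(z)/f(z)=\alpha s^p(1+O(s^e)).
\end{equation*}
Let $\nu$ be the multiplicity of $r$ as a root of $h$, and write $(h/f)(r+Z)=\gamma\varphi(Z)^\nu$ with $\varphi=Z+\cdots\in\kb[[Z]]$. Let $\mu$ be the order of $z-r$ at $0$. Then $p=\mu\nu$ and $\varphi(z-r)=cs^\mu(1+O(s^e))$ for some $c\neq0$. Applying the compositional inverse of $\varphi$ gives
\begin{equation*}
z\equiv r+\varphi^{-1}(cs^\mu)\pmod{s^{e+1}}.
\end{equation*}
Since $\deg z=e$, we get $z\in\kb[s^\mu]$, and so $\mu=1$ by \eqref{prim}. Therefore $ne+1\leq p=\nu\leq m+n$, which is the bound $(e-1)n\leq m-1$. Rescale $s$ so that $c=z'(0)=1$. Each of the finitely many pairs $(r,e)$ now determines $z$, $p$, $q$, and $\alpha=\gamma$, and then $\beta$ by \eqref{id}.

The normalized parametrization of a special curve is unique, because the automorphisms of $\P^1\setminus\{0,\infty\}$ are $s\mapsto cs^{\pm1}$. If the curve has infinitely many $k$-points, it is defined over $k$, and by uniqueness so is its parametrization. By birationality, all but finitely many of these points have $s\in k$.

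Finally, at a root $t=r$ of $fgh$, equation \eqref{unit} either has no solutions or fixes one of $u$, $v$, and $u/v$. This adds finitely many families with $z=r$ and $p,q\in\{0,1\}$.
\end{proof}

We end by removing the assumption $d=m+n$.

\begin{proof}[Proof of Theorem \ref{all}]
Dividing \eqref{unit} by $u$ or $v$ permutes the roles of the three polynomials, so we may assume that $d\geq m,n$. Put $\rho=d-m-n$. By Theorem \ref{deg} we may assume that $\rho\neq0$. We keep the notation and the reductions of Section \ref{elem}, except for the degrees of $a$ and $b$. For $w\in S$ put
\begin{equation*}
\tau=\max(1,|t|_w),\qquad \Lambda_w=\max(1,\tau^{m-d}|u|_w,\tau^{n-d}|v|_w).
\end{equation*}
We discard finitely many curves whenever necessary. Theorem \ref{key} for $P$ gives $\prod_{w\in S}\Lambda_w\leq H(x)^\varepsilon$, so $H(u)$ and $H(v)$ are at most $H(t)^dH(x)^\varepsilon$. It therefore suffices to prove that $H(t)\ll H(x)^{O(\varepsilon)}$, since for small $\varepsilon$ this bounds $H(x)$.

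If $\rho<0$, then $\deg a<n$ and $\deg b<m$. The argument of Lemma \ref{local} gives $|y|_w\ll\Lambda_w/\tau$. For $y\neq0$ we have $\prod_{w\in S}|y|_w\geq1$, and hence $H(t)\ll H(x)^\varepsilon$.

If $\rho>0$, replace $(a,b)$ by $(a+cT^\rho g,\,b-cT^\rho f)$, with an integer $c$ chosen so that $\deg a=d-m$ and $\deg b=d-n$. The argument of Lemma \ref{local} now gives $|y|_w\ll\tau^\rho\Lambda_w$, so
\begin{equation*}
H(y)\ll H(t)^\rho H(x)^\varepsilon.
\end{equation*}
By \eqref{unit} and \eqref{yeq}, the ring $k[X]$ is finite over $k[u,v]$, $k[y,v]$, and $k[y,u]$, of degrees $d$, $d-n$, and $d-m$, respectively. Let $\ell=[k(X):k(y,u,v)]$. The irreducible relation $R$ between $y$, $u$, and $v$ then has degrees $d/\ell$, $(d-n)/\ell$, and $(d-m)/\ell$ in $Y$, $U$, and $V$, and its leading coefficient in each variable is constant. After adding an integer to $y$, we may also assume that $R(0,0,0)\neq0$. So $R$ contains $1$, $U^{(d-n)/\ell}$, and $V^{(d-m)/\ell}$.

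When $\tau$ is large, \eqref{unit} forces $|u|_w\gg\tau^{d-m}$ or $|v|_w\gg\tau^{d-n}$. Thus in all cases
\begin{equation*}
\tau^{(d-m)(d-n)}\ll\max(1,|u|_w^{d-n},|v|_w^{d-m}).
\end{equation*}
Taking the product over $S$ and applying Theorem \ref{key} to $R$ and $x'=(y,u,v)$, we obtain
\begin{equation*}
H(t)^{(d-m)(d-n)}\ll\Pi_R(x')^\ell\leq H(y)^dH(x')^{\ell\varepsilon}\ll H(t)^{d\rho}H(x)^{O(\varepsilon)}.
\end{equation*}
Since $(d-m)(d-n)-d\rho=mn>0$, the required bound follows.
\end{proof}

\end{document}
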